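\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\b{\overline}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\LL{{\mathcal L}}
\def\FF{{\mathcal F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On Weierstrass semigroups of non-rational places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Not every numerical semigroup is the Weierstrass semigroup of a point of a complex curve. We show that, over a field which is neither algebraically closed nor real closed, every numerical semigroup is the Weierstrass semigroup of a place, and even of the only place at infinity of a smooth plane curve. We prove that the degree of the place cannot be bounded, so the two exceptions are necessary. We also describe the semigroups of plane curves with one place at infinity of a given degree over number fields and over the reals.
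\end{abstract}

\section{Introduction}\label{sec:intro}
Let $k$ be a field, let $K$ be a function field in one variable with the field of constants $k$, and let $P$ be a place of $K$. The {\em degree} of $P$ is the degree $d$ of its residue field over $k$. For $h\in K^*$, put $\delta(h):=-{\rm ord}_P\,h$. Let $R$ be the ring of functions without poles outside $P$. The {\em Weierstrass semigroup} of $P$ is
$$
S_P:=\{\delta(h): h\in R,\ h\ne0\}.
$$
It is a {\em numerical semigroup}, i.\,e., a submonoid of $\Z_{\ge0}$ with finite complement. The elements of the complement are called {\em gaps}, and the largest gap is the {\em Frobenius number}.

The problem of deciding which numerical semigroups are Weierstrass semigroups goes back to Hurwitz~\cite{Hu}. For $k=\C$ it is open: see~\cite{Ka}. In~\cite{Bu}, a count of quadratic differentials gave the first semigroup which does not occur. In~\cite{To}, further examples were obtained from semigroups which force the curve to be a covering of another one. These obstructions concern places of degree one. If $k$ is not algebraically closed, one also has places of higher degree. Their semigroups were studied for particular curves because of applications to codes (\cite{MM}, \cite{KN}). To our knowledge, the realization problem for arbitrary places has not been solved over any field.

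For plane curves the known restrictions are much stronger. In~\cite{AM}, it was shown that, over an algebraically closed field of characteristic zero, the semigroup of a plane curve with one place at infinity has generators $a_0,\ldots,a_s$ such that
\begin{equation}\label{eq:AM}
n_ja_j\in\langle a_0,\ldots,a_{j-1}\rangle\quad(1\le j\le s),\qquad
a_{j+1}<n_ja_j\quad(1\le j<s),
\end{equation}
where $n_j=e_{j-1}/e_j$ and $e_j=\gcd(a_0,\ldots,a_j)$. All such semigroups occur: see~\cite{SS}.

For a place of degree $d$, each element of the semigroup carries a vector space of dimension between $1$ and $d$. In~\cite{CDG}, these dimensions were computed in a local situation with $d=2$, that of real functions on a non-real plane branch. The elements with the maximal dimension were shown there to form a translate of the semigroup. We use the corresponding stability under translations in Section~\ref{sec:lower}.

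Here we solve the realization problem over every field which is neither algebraically closed nor real closed, in particular over $\Q$, over $\Q_p$ and over finite fields: all numerical semigroups occur, and they occur on plane curves (Theorem~\ref{th:all}). We show that the degree of the place sometimes has to exceed a fixed positive power of the Frobenius number (Theorem~\ref{th:lower}). Thus the statement fails for the remaining fields. For these fields we do not describe all Weierstrass semigroups. In characteristic zero we describe those of plane curves, by extending the theorem of~\cite{AM} to places of any degree (Theorem~\ref{th:plane}).

\section{The graded algebra of a place}\label{sec:graded}
Let $L$ be the residue field of $P$ and let $\pi$ be a local parameter at $P$. The {\em leading form} of $h\in K^*$ is
$$
\b h:=(\pi^{\delta(h)}h)(P)\cdot t^{\delta(h)}\in Q:=L[t,t^{-1}].
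$$
The leading forms of elements of $R$ span a graded $k$-algebra $G=\bigoplus_{a\ge0}G_a$. One has $G_a\cong\LL(aP)/\LL((a-1)P)$, where $\LL(\cdot)$ is the Riemann--Roch space. Thus $\dim G_a\le d$ and $S_P=\{a:G_a\ne0\}$.

By a {\em graded field} we mean a graded $k$-subalgebra $Q'\subset Q$, not concentrated in degree zero, whose non-zero homogeneous elements are invertible. It has the form $L'[\tau,\tau^{-1}]$ with $k\subset L'\subset L$ and $\deg\tau=e'>0$. Graded modules over $Q'$ are free. If $\zeta\in Q$ is homogeneous, then $Q''=Q'[\zeta]$ is again a graded field, with a basis $1,\zeta,\ldots,\zeta^{n-1}$ over $Q'$. If $L''$ and $e''$ correspond to $Q''$, then
\begin{equation}\label{eq:rank}
n=[L'':L']\cdot e'/e''.
\end{equation}

Let $x\in R$ be non-constant and let $Q_0:=k[\b x,\b x^{\,-1}]$. The rank of $Q$ over $Q_0$ is $\delta(x)d=[K:k(x)]$. The leading forms of a $k[x]$-submodule $M\subset R$ span a free graded $k[\b x]$-module. Induction on $\delta$ shows that liftings of a homogeneous basis of this module form a basis of $M$. Therefore, for a $k(x)$-subspace $V\subset K$, the $Q_0$-module $\b V$ spanned by the leading forms of its elements has rank $\dim V$.

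The following statement is a version of the inequality of~\cite{Bu}.

\begin{lemma}\label{lem:Buch}
Let $H$ be the set of gaps of $S_P$ and let $H':=\{a\ge1:\dim G_a<d\}$. Then $|H+H|\le3|H'|$.
\end{lemma}

\begin{proof}
Let $W$ be a canonical divisor and let $g$ be the genus of $K$. The Riemann--Roch theorem gives
$$
\dim\LL(W-(a-1)P)/\LL(W-aP)=d-\dim G_a.
$$
Summing over $a\ge1$, one gets
\begin{equation}\label{eq:genus}
g=\sum_{a\ge1}(d-\dim G_a)\le d\,|H'|.
\end{equation}
For $a\in H$ the quotient above has dimension $d$, i.\,e., all leading coefficients occur. Taking products, one sees that $\LL(2W-(c-2)P)/\LL(2W-(c-1)P)$ has dimension $d$ for each $c\in H+H$. Hence $d\,|H+H|\le\dim\LL(2W)\le3g$.
\end{proof}

Let us define a chain of graded fields $Q_0\subset Q_1\subset\ldots\subset Q_T=Q$. If $Q_{j-1}\ne Q$, take a homogeneous $\zeta_j\in G\setminus Q_{j-1}$ of the least possible degree $w_j$ and put $Q_j:=Q_{j-1}[\zeta_j]$. (Such an element exists since $G$ and $Q$ coincide in large degrees.) Write $Q_j=L_j[\tau_j,\tau_j^{-1}]$, and put $e_j:=\deg\tau_j$, $f_j:=[L_j:L_{j-1}]$. The rank of $Q_j$ over $Q_{j-1}$ is $\rho_j=f_je_{j-1}/e_j\ge2$. One has
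$$
w_1\le\ldots\le w_T,\qquad e_j=\gcd(\delta(x),w_1,\ldots,w_j),\qquad f_1\cdots f_T=d.
$$
Put $w_{T+1}:=\infty$ and $c_j:=\sum_{i=1}^j(\rho_i-1)w_i$, with $c_0=0$.

\begin{lemma}\label{lem:subfield}
All homogeneous elements of $Q_j$ of degree at least $c_j$ belong to $G$. If $2c_j<w_{j+1}$, then there is a subfield $K_j\subset K$ containing $k(x)$ such that the graded algebra of the restriction of $P$ to $K_j$ is $G\cap Q_j$, with the degrees divided by $e_j$.
\end{lemma}

\begin{proof}
The monomials $\zeta_1^{i_1}\cdots\zeta_j^{i_j}$ with $0\le i_l<\rho_l$ form a basis of $Q_j$ over $Q_0$. They lie in $G$ and have degrees at most $c_j$. The expansion of a homogeneous element of degree at least $c_j$ in this basis contains no negative powers of $\b x$. This gives the first statement. It also shows that the $k[\b x]$-module $G\cap Q_j$ has a homogeneous basis in degrees at most $c_j$.

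Let $R_j$ be the $k[x]$-module generated by liftings of this basis to $R$. Its leading forms span $G\cap Q_j$. For $a<w_{j+1}$ one has $G_a\subset Q_j$ and therefore, by induction on $a$, $\LL(aP)\subset R_j$. Since $2c_j<w_{j+1}$, the product of any two generators of $R_j$ lies in $R_j$. Thus $R_j$ is a ring. Let $K_j$ be its field of fractions. Leading forms of elements of $K_j$ lie in $Q_j$, so those of $K_j\cap R$ span $G\cap Q_j$. The place $P$ is the only pole of $x$ in $K$. Hence its restriction is the only pole of $x$ in $K_j$, and the ring of functions regular outside it is the integral closure $K_j\cap R$ of $k[x]$ in $K_j$.
\end{proof}

\section{Plane curves with a prescribed semigroup}\label{sec:construction}
We say that a numerical semigroup is {\em planar of degree $d$} over $k$ if it is equal to $S_P$ for a place $P$ of degree $d$ whose ring $R$ is the coordinate ring of a smooth curve in $\A^2_k$. Our curves are built by the usual recursion for key polynomials (\cite{ML}, \cite{SS}). The point is to combine it with suitable extensions of the residue field.

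Let $a_0,\ldots,a_s$, $s\ge1$, be positive integers with the greatest common divisor $1$, and let $U_j$ be a variable of weight $a_j$. For $1\le j\le s$, let $\Phi_j\in k[U_0,\ldots,U_j]$ be a weighted homogeneous polynomial, monic of degree $n_j\ge1$ in $U_j$. Put
$$
G^{(j)}:=k[U_0,\ldots,U_j]/(\Phi_1,\ldots,\Phi_j).
$$
This is a free $k[U_0]$-module of rank $n_1\cdots n_j$. Define $u_j\in k[x,y]$ by
$$
u_0=x,\qquad u_1=y,\qquad u_{j+1}=\Phi_j(u_0,\ldots,u_j).
$$

\begin{proposition}\label{prop:curve}
Assume that $G^{(s)}$ is a domain and that $a_{j+1}<n_ja_j$ for $1\le j<s$. Let $\varphi\in k[x,y]$ be such that $\varphi(U_0,U_1)$ has weighted degree less than $n_sa_s$ and the curve $u_{s+1}+\varphi=0$ is smooth. Then this curve has one place at infinity. Its degree is $n_1\cdots n_s/a_0$, its graded algebra is $G^{(s)}$, and its Weierstrass semigroup is $\langle a_0,\ldots,a_s\rangle$.
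\end{proposition}

\begin{proof}
The coordinate ring of the curve is
$$
R=k[U_0,\ldots,U_s]/\bigl(\Phi_1-U_2,\ \ldots,\ \Phi_{s-1}-U_s,\ \Phi_s+\varphi(U_0,U_1)\bigr).
$$
The forms of highest weight of these equations are $\Phi_1,\ldots,\Phi_s$, and they form a regular sequence. Hence the graded ring of $R$ with respect to the filtration by weight is $G^{(s)}$. Since it is a domain, $R$ is a domain and the filtration is given by the pole order $\delta$ at a place $P$ of its field of fractions $K$. All monomials are non-zero in $G^{(s)}$, so $\delta(R\setminus\{0\})=\langle a_0,\ldots,a_s\rangle$.

The leading forms of elements of $K$ span $G^{(s)}[U_0^{-1}]$. By~(\ref{eq:rank}), $a_0\deg P=n_1\cdots n_s$. The ring $R$ is free of this rank over $k[x]$. Thus $[K:k(x)]=a_0\deg P$, and $P$ is the only pole of $x$. Being smooth, $R$ is the integral closure of $k[x]$ in $K$, i.\,e., the ring of all functions regular outside $P$. The field of constants is $G^{(s)}_0=k$.
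\end{proof}

\begin{lemma}\label{lem:step}
Assume that $G^{(j-1)}[U_0^{-1}]=L[\tau,\tau^{-1}]$, where $L$ is a field and $\deg\tau=e$. Write $a_j/e=b/N$ with coprime positive $b$ and $N$. Let $\Psi\ne X$ be a monic irreducible polynomial of degree $q$ in $L[X]$. If the image of $\Phi_j$ in $G^{(j-1)}[U_j]$ is $\tau^{bq}\Psi(U_j^N\tau^{-b})$, then $G^{(j)}$ is a domain and $G^{(j)}[U_0^{-1}]=L'[\sigma,\sigma^{-1}]$, where $L'=L[X]/(\Psi)$ and $\deg\sigma=e/N$.
\end{lemma}

\begin{proof}
The ring $G^{(j)}$ embeds into $G^{(j)}[U_0^{-1}]=L'[\tau,\tau^{-1},U_j]/(U_j^N-\gamma\tau^b)$, where $\gamma\ne0$ is the class of $X$. Take $\sigma=\tau^iU_j^{i'}$ with $iN+i'b=1$. The monomials $\sigma$ and $U_j^N\tau^{-b}$ form a basis of the group of Laurent monomials in $\tau$ and $U_j$. Therefore the last ring is $L'[\sigma,\sigma^{-1}]$.
\end{proof}

The ring $G^{(j-1)}$ coincides with $L[\tau,\tau^{-1}]$ only in large degrees. To apply Lemma~\ref{lem:step}, we need irreducible polynomials with many zero coefficients after the leading one. Recall that, by the Artin--Schreier theorem, $[\b k:k]<\infty$ if and only if $k$ is algebraically closed or real closed.

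\begin{lemma}\label{lem:fields}
Let $[\b k:k]=\infty$. There is a class $\FF$ of finite extensions of $k$, containing simple extensions of arbitrarily large degree, with the following property. For $L\in\FF$ and $c\ge2$, there exists an irreducible polynomial
$$
\Psi=X^q+\sum_{i=c}^q\gamma_iX^{q-i}\in L[X],\qquad q\ge c,
$$
such that $L[X]/(\Psi)\in\FF$.
\end{lemma}

\begin{proof}
Let $L_0$ be a field, $\ell$ a prime, and $\gamma\in L_0$ not an $\ell$th power. If $\ell=2$, assume that $\sqrt{-1}\in L_0$. Then all the polynomials $X^{\ell^n}-\gamma$ are irreducible \cite[Ch.~VI, Theorem~9.1]{La}. Comparing degrees, one sees that $X^{\ell^n}-\gamma^{1/\ell^m}$ is irreducible over $L_0(\gamma^{1/\ell^m})$. Thus the fields $L_0(\gamma^{1/\ell^m})$, $m\ge0$, have the required property. This proves the lemma if $k$ is not perfect (take $L_0=k$ and $\ell={\rm char}\,k$). It also proves it if $k$ is perfect and some finite extension $L_0$ of $k':=k(\sqrt{-1})$ has a non-divisible multiplicative group.

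In the remaining case $k$ is perfect and $L^*$ is divisible for all finite extensions $L$ of $k'$. Let $\FF$ consist of all these $L$. None of them has a cyclic extension of prime degree $\ell\ne{\rm char}\,k$, since adjoining the $\ell$th roots of unity would turn it into a Kummer extension of degree $\ell$. By Cauchy's theorem, $p:={\rm char}\,k$ is positive and all finite Galois groups over $L$ are $p$-groups. Hence $L$ has a cyclic extension of degree $p$. By~\cite{Wi}, it then has a cyclic extension $L'$ of degree $q=p^n$ for every $n$.

Let $V$ be an $L$-linear complement in $L'$ to the unique maximal proper subextension. Every non-zero element of $V$ generates $L'$, and $\dim V=p^n-p^{n-1}$. The coefficients of $X^{q-1},\ldots,X^{q-c+1}$ in the characteristic polynomial are forms on $V$ of degrees $1,\ldots,c-1$. We use Brauer's theorem~\cite{Br}: if, for each degree, all diagonal forms over a field in sufficiently many variables have non-trivial zeros, then so does every system of forms of given degrees in sufficiently many variables. The hypothesis holds since $L^*$ is divisible. So for large $n$ our forms vanish at a non-zero element of $V$, and we take for $\Psi$ its minimal polynomial.
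\end{proof}

The proof of the next lemma for finite fields follows the sieve of~\cite{Po}.

\begin{lemma}\label{lem:smooth}
There is a constant $C$, depending only on $k$, with the following property. If $D$ is large and $F_0\in k[x,y]$ has degree at most $D$, then the curve $F_0+\varphi=0$ is smooth for some $\varphi\in k[x,y]$ of degree at most $C\log D$.
\end{lemma}

\begin{proof}
The triples $(\gamma_0,\gamma_1,\gamma_2)$ for which $F_0+\gamma_0+\gamma_1x+\gamma_2y=0$ is singular lie in the image of a morphism $\A^2\to\A^3$. This settles the case of infinite $k$.

Let $k$ have $q$ elements and characteristic $p$. Put $n=\lceil3\log_2D\rceil$ and
$$
F=F_0+\varphi_0^p+x\varphi_1^p+y\varphi_2^p,
$$
where the $\varphi_i$ are independent uniformly distributed polynomials of degree at most $n$. For large $D$ one has $\deg F\le D$. Moreover, $F_x=(F_0)_x+\varphi_1^p$ and $F_y=(F_0)_y+\varphi_2^p$. In any quotient algebra $A$ of $k[x,y]$, the polynomials of degree at most $n$ span a space of dimension at least $\min(n,\dim A)$.

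A closed point of degree $i\le n$ is singular on $F=0$ for exactly one triple of values of $\varphi_0,\varphi_1,\varphi_2$, hence with probability $q^{-3i}$. There are at most $q^{2i}/i$ such points. The sum of these probabilities is less than $\sum_{i\ge1}q^{-i}/i\le\ln2$.

The probability that $F_x$ is the zero polynomial is at most $q^{-n}$. If it is not zero, each of its irreducible factors divides $F_y$ with probability at most $q^{-n}$ in $\varphi_2$. If none does, $F_x$ and $F_y$ have at most $D^2$ common closed points. Each of those of degree greater than $n$ lies on $F=0$ with probability at most $q^{-n}$ in $\varphi_0$. So the curve is singular with probability at most $\ln2+(1+D+D^2)q^{-n}$, which is less than $1$ for large $D$.
\end{proof}

\begin{theorem}\label{th:all}
Let $k$ be neither algebraically closed nor real closed. Then every numerical semigroup is the Weierstrass semigroup of the only place at infinity of a smooth plane curve over $k$.
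\end{theorem}

\begin{proof}
Let $a_1,\ldots,a_s$ be positive generators of the semigroup, with $s\ge2$ (repetitions are allowed), and put $a_0:=a_1$. Take a simple extension $L_1\in\FF$ of degree $n_1>a_2$. Let $\Phi_1(U_0,U_1)$ be the homogenized minimal polynomial of a generator of $L_1$. Then $G^{(1)}[U_0^{-1}]=L_1[U_0,U_0^{-1}]$.

Assume that $j\ge2$ and $G^{(j-1)}[U_0^{-1}]=L[\tau,\tau^{-1}]$ with $L\in\FF$. Since $G^{(j-1)}$ is finite over $k[U_0]$, it contains $L\tau^i$ for all $i\ge c$ if $c\ge2$ is large enough. For $j<s$ we also require $c>a_{j+1}$. Take $\Psi$ from Lemma~\ref{lem:fields}. In the notation of Lemma~\ref{lem:step}, the polynomial
$$
U_j^{Nq}+\sum_{i=c}^q\gamma_i\tau^{bi}U_j^{N(q-i)}
$$
has coefficients in $G^{(j-1)}$. Let $\Phi_j$ be a monic homogeneous lifting of it. By Lemma~\ref{lem:step}, the induction continues. One has $n_j=Nq\ge c$, so $a_{j+1}<n_ja_j$ for $j<s$.

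At the last step one can make $n_s$ arbitrarily large, keeping $u_0,\ldots,u_s$ fixed. The polynomial $u_{s+1}$ has degree $O(n_s)$. Lemma~\ref{lem:smooth} gives $\varphi$ of degree $O(\log n_s)$ such that $u_{s+1}+\varphi=0$ is smooth. For large $n_s$ the weighted degree of $\varphi$ is less than $n_sa_s$, and Proposition~\ref{prop:curve} applies.
\end{proof}

\section{Semigroups which require places of large degree}\label{sec:lower}
One violation of the inequality of~\cite{Bu} need not survive an extension of the residue field. We put $r$ violations at very different scales and show that each of them needs its own extension. As in~\cite{To}, the curve is forced to cover other curves, to which the inequality is applied.

Let $B:=\{1,2,3,7,10\}\subset\Z/13\Z$. One checks that $B+B=\Z/13\Z$. For an integer $n$, put $\varepsilon(n)=0$ if $13$ divides $n$, $\varepsilon(n)=2$ if the class of $n$ lies in $B$, and $\varepsilon(n)=1$ otherwise. Then $\sum_{n=0}^{12}\varepsilon(n)=17$.

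Fix $r\ge1$ and put $\lambda_i:=13^r\cdot10^{12i}$. We say that a positive integer $a$ has {\em level} $i$, $0\le i\le r$, if $\gcd(a,13^r)=13^{r-i}$. Let $S_r$ consist of $0$ and, for each $i$, of the integers $a$ of level $i$ such that
$$
a\ge\varepsilon(a/13^{r-i})\,\lambda_i\quad\text{if }i\ge1.
$$
All integers of level $0$ are included. This is a numerical semigroup. Indeed, adding an element of a lower level to $a$ changes neither its level $i$ nor the class of $a/13^{r-i}$ modulo $13$. The sum of two elements of level $i\ge1$ has level at most $i$ and is at least $2\lambda_i$. The Frobenius number of $S_r$ is less than $2\lambda_r<2^{45r}$.

\begin{theorem}\label{th:lower}
Over any field, a place with the Weierstrass semigroup $S_r$ has degree at least $2^r$.
\end{theorem}

\begin{proof}
Take $x\in R$ with $\delta(x)=13^r$ and consider the chain $Q_0\subset\ldots\subset Q_T$ of Section~\ref{sec:graded}. For $1\le i\le r$, the least element of $S_r$ not divisible by $13^{r-i+1}$ is $\mu_i:=\lambda_i+4\cdot13^{r-i}$. By the minimality in the choice of $\zeta_j$, the first $w_j$ not divisible by $13^{r-i+1}$ equals $\mu_i$. Thus there are exactly $r$ indices $j$ with $e_j<e_{j-1}$. We call them {\em ramified}. For them $w_j$ runs through $\mu_1,\ldots,\mu_r$ and $\rho_j=13f_j$. For the other indices $\rho_j=f_j\ge2$.

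Cut the sequence $1,\ldots,T$ into blocks after each $j$ with $w_{j+1}>100c_j$. Consider a block with $h\ge1$ ramified indices, and let $f$ be the product of the $f_j$ over it. Since $f_1\cdots f_T=d$, it is enough to show that $f\ge2^h$.

Assume first that $h\ge2$. Let $j'$ and $j''$ be the first and the last indices of the block. One has $c_{j'}\le\rho_{j'}w_{j'}$, and $c_j\le100\rho_jc_{j-1}$ for $j'<j\le j''$. For a ramified index $100\rho_j\le1300f_j^8$, and for any other index $100\rho_j\le f_j^8$. Therefore
$$
c_{j''}/w_{j'}\le1300^hf^8.
$$
If the ramified indices of the block correspond to $\mu_i,\ldots,\mu_{i+h-1}$, then $w_{j'}\le2\lambda_i$ and $c_{j''}\ge12\lambda_{i+h-1}$. Hence $c_{j''}/w_{j'}\ge10^{12(h-1)}\ge10^{6h}$. Since $10^6/1300>2^8$, we get $f>2^h$.

It remains to exclude the case $h=f=1$. Then the block consists of one index $j$, with $w_j=\mu_i$, $e_j=13^{r-i}$ and $L_j=L_{j-1}$. Since $w_{j+1}>100c_j$, Lemma~\ref{lem:subfield} gives a place $P'$ of degree $d'=[L_j:k]$ whose graded algebra $G'$ is $G\cap Q_j$ with the degrees divided by $e_j$. Put
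$$
\lambda:=\lambda_i/e_j=13^i\cdot10^{12i},\qquad c:=c_{j-1}/e_j<(\lambda+4)/100.
$$
For $a\le3\lambda$ one has $e_ja<w_{j+1}$, and so $a\in S_{P'}$ if and only if $e_ja\in S_r$. We apply Lemma~\ref{lem:Buch} to $P'$.

The set $H$ of its gaps contains the numbers $b+13n$ with $b\in\{1,2,3,7,10\}$ and $0\le n<2\lambda/13$. Since $B+B=\Z/13\Z$, this gives
$$
|H+H|\ge13\,(4\lambda/13-1)=4\lambda-13.
$$
By the first part of Lemma~\ref{lem:subfield} for $Q_{j-1}$ and by the equality $L_{j-1}=L_j$, one has $\dim G'_a=d'$ for all $a\ge c$ divisible by $13$. The set of $a$ with $\dim G'_a=d'$ is stable under adding elements of $S_{P'}$ (cf.~\cite{CDG}). For $0\le n\le12$, the number $\varepsilon(n)\lambda+n$ belongs to $S_{P'}$. Hence all elements of $H'$ congruent to $n$ modulo $13$ are less than $\varepsilon(n)\lambda+n+c$. It follows that
$$
|H'|\le17\lambda/13+c+13.
$$
Lemma~\ref{lem:Buch} now gives $4\lambda-13\le51\lambda/13+3c+39$, i.\,e., $\lambda\le39c+676$. This contradicts the inequalities $c<(\lambda+4)/100$ and $\lambda>10^{12}$.
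\end{proof}

\begin{corollary}
All numerical semigroups are Weierstrass semigroups of places over $k$ if and only if $k$ is neither algebraically closed nor real closed.
\end{corollary}

\begin{proof}
One implication is Theorem~\ref{th:all}. Over an algebraically closed or a real closed field all places have degree at most $2$, and so $S_2$ does not occur.
\end{proof}

\section{Planar semigroups of a given degree}\label{sec:plane}
Let $a_0,\ldots,a_s$ and $f_1,\ldots,f_s$, $s\ge0$, be positive integers. Put
$$
e_j:=\gcd(a_0,\ldots,a_j),\qquad n_j:=f_j\,e_{j-1}/e_j.
$$
We call the sequence $a_0,\ldots,a_s$ {\em admissible of degree} $f_1\cdots f_s$ if $e_s=1$ and the conditions~(\ref{eq:AM}) hold with these $n_j$.

Let ${\rm char}\,k=0$ and let $R=k[x,y]/(F)$ be the ring of a place of degree $d$. One can assume that $x$ is not constant. Then $y$ is integral over $k[x]$, and one can take $F$ monic in $y$, of degree $N=[K:k(x)]$. For $D\le N$, let $V_D\subset K$ be the $k(x)$-span of $1,y,\ldots,y^{D-1}$. We identify it with the space of polynomials in $y$ of degree less than $D$. For a polynomial, the value of $\delta$ and the leading form are those of its image in $K$. The following lemma combines the augmented valuations of~\cite{ML} with the Tschirnhausen transformation of~\cite{AM}.

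\begin{lemma}\label{lem:root}
Let $D<N$ and assume that $Q':=\b{V_D}$ is a graded field. Then there is $u\in k[x][y]$, monic of degree $D$ in $y$, with $\b u\notin Q'$.
\end{lemma}

\begin{proof}
The ranks of $Q'$ and $Q$ over $Q_0$ are $D$ and $N$, so $M:=N/D$ is an integer. Since $\b{V_{D+1}}$ has rank $D+1$, there is $v\in k(x)[y]$, monic of degree $D$, with $\b v\notin Q'$. Each polynomial has a unique expansion $\sum b_iv^i$ with $b_i\in V_D$. Define its weight by
$$
\omega\Bigl(\sum b_iv^i\Bigr):=\max_i\,(\delta(b_i)+i\,\delta(v)).
$$
One has $\delta\le\omega$. For non-zero $b,b'\in V_D$, write $bb'=qv+b''$ with $q,b''\in V_D$. Then $\delta(qv)<\delta(bb')$, since otherwise the terms of degree $\delta(qv)$ would give $\b q\,\b v\in Q'$. Hence $\b{b''}=\b b\,\b{b'}$. It follows that $\omega$ defines a multiplicative filtration of $k(x)[y]$ whose graded ring is the polynomial ring $Q'[Z]$, where $Z$ is the class of $v$.

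Write $F=v^M+b_1v^{M-1}+\ldots+b_M$ with $b_i\in V_D$. Let $M'$ be the degree in $Z$ of the class of $F$. Its leading coefficient is invertible in $Q'$. By division in $Q'[Z]$, the weight of any non-zero polynomial can be decreased by subtracting a multiple of $F$ and an element of $V_{DM'}$. Thus each element of $K$ is congruent modulo $V_{DM'}$ to zero or to elements with arbitrarily small $\delta$. Therefore $\b{V_{DM'}}=Q$, and so $M'=M$. In particular, $\delta(b_1)\le\delta(v)$.

It follows that the leading form of $v':=v+b_1/M$ also lies outside $Q'$. If $b_1\ne0$, then $\deg_y(F-v'^M)<\deg_y(F-v^M)$. Repeating this replacement, we arrive at a monic $u$ with $\b u\notin Q'$ and $\deg_y(F-u^M)<N-D$. The last condition determines the coefficients of $u$ as polynomials over $\Q$ in those of $F$. Hence $u\in k[x][y]$.
\end{proof}

\begin{theorem}\label{th:plane}
Let ${\rm char}\,k=0$. A planar semigroup of degree $d$ over $k$ is generated by an admissible sequence of degree $d$. The converse holds if $d=1$, if $k$ is real closed and $d=2$, and for every $d$ if $k$ is a number field.
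\end{theorem}

\begin{proof}
Put $u_0=x$ and $D_0=1$, so that $\b{V_{D_0}}=Q_0$. Assume that $D_{j-1}<N$ and that $Q^{(j-1)}:=\b{V_{D_{j-1}}}$ is a graded field. Let $u_j$ be given by Lemma~\ref{lem:root} for $D=D_{j-1}$. Let $n_j\ge2$ be the rank of $Q^{(j-1)}[\b u_j]$ over $Q^{(j-1)}$, and put $D_j:=n_jD_{j-1}$. Then
$$
V_{D_j}=\bigoplus_{i<n_j}V_{D_{j-1}}u_j^i,\qquad \b{V_{D_j}}=Q^{(j-1)}[\b u_j].
$$
We continue until $D_s=N$ and put $a_j:=\delta(u_j)$. By~(\ref{eq:rank}), one has $n_j=f_je_{j-1}/e_j$ with $f_1\cdots f_s=d$ and $e_s=1$.

The monomials $u_1^{i_1}\cdots u_j^{i_j}$, $0\le i_l<n_l$, are monic in $y$ and have the degrees $0,1,\ldots,D_j-1$. So they form a $k[x]$-basis of $R\cap V_{D_j}$. Their leading forms are independent over $Q_0$. Therefore the values of $\delta$ on the non-zero elements of $R\cap V_{D_j}$ lie in $\langle a_0,\ldots,a_j\rangle$. In particular, $S_P=\langle a_0,\ldots,a_s\rangle$.

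Put $u_{s+1}:=F$. For $1\le j\le s$ one has
$$
u_{j+1}=u_j^{n_j}+\sum_{i<n_j}b_iu_j^i,\qquad b_i\in R\cap V_{D_{j-1}}.
$$
The leading forms of $u_j^{n_j}$ and of the sum lie in $Q^{(j)}$. The element $u_{j+1}$ is either zero in $K$ or has its leading form outside $Q^{(j)}$. So these two leading forms cancel. This gives $a_{j+1}<n_ja_j$ for $j<s$. There is no cancellation inside the sum, so the terms of degree $n_ja_j$ give the minimal equation of $\b u_j$ over $Q^{(j-1)}$. Its constant term is not zero. Hence $n_ja_j=\delta(b_0)\in\langle a_0,\ldots,a_{j-1}\rangle$, and the sequence is admissible.

Conversely, take an admissible sequence of degree $d$. If $s=0$, take a line. Otherwise put $\Phi_j:=U_j^{n_j}-\kappa_jM_j$, where $M_j$ is a monomial of weight $n_ja_j$ in $U_0,\ldots,U_{j-1}$ and $\kappa_j\in k^*$. We choose the $\kappa_j$ one after another so that Lemma~\ref{lem:step} applies. In its notation, $M_j=\gamma\tau^{bf_j}$ with $\gamma\in L^*$, and $\Psi=X^{f_j}-\kappa_j\gamma$ has to be irreducible over $L$. For $f_j=1$ there is no condition. If $k$ is real closed and $f_j=d=2$, then $L=k$ and one takes $\kappa_j\gamma<0$. If $k$ is a number field, one takes for $\kappa_j$ a rational prime which is unramified in $L$ and at which $\gamma$ is a unit, and applies the Eisenstein criterion. Thus $G^{(s)}$ is a domain. In characteristic zero the curve $u_{s+1}+\varphi=0$ is smooth for all but finitely many constants $\varphi$. Proposition~\ref{prop:curve} finishes the proof.
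\end{proof}

\begin{remark}
Theorems~\ref{th:all} and~\ref{th:plane} describe the planar semigroups over every field of characteristic zero. Over an algebraically closed field they come from the admissible sequences of degree $1$, which is the classical result. Over a real closed field they come from those of degree at most $2$. Over any other field there is no restriction.
\end{remark}

\begin{remark}
The sequences $3,4,5$ and $6,9,13,16$ are admissible of degree $2$. For a general real $\varphi$, each of the real curves
$$
(y^3-x^4)^2+x^2y+\varphi=0,\qquad
\bigl((y^2-x^3)^3-x^5y\bigr)^2+x(y^2-x^3)^2+\varphi=0
$$
has one pair of conjugate branches at infinity. Their semigroups are $\langle3,4,5\rangle$ and $\langle6,9,13,16\rangle$ respectively. Neither is symmetric, so neither is planar over $\C$.
\end{remark}

\begin{remark}
For the curves of Theorems~\ref{th:all} and~\ref{th:plane} one has
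$$
\sum_{a\ge0}\dim G_a\cdot t^a=\frac{\prod_{j=1}^s(1-t^{n_ja_j})}{\prod_{j=0}^s(1-t^{a_j})}\,.
$$
Thus the Poincar\'e series keeps the product form which it has for a rational place, although the set of its exponents can be any numerical semigroup.
\end{remark}

\begin{remark}
By Theorem~\ref{th:lower}, the least degree of a place realizing $S_r$ exceeds the $45$th root of the Frobenius number of $S_r$. We have not tried to optimize the exponent. We do not know whether, over $\Q$, a degree bounded by a polynomial in the Frobenius number is sufficient for all semigroups.
\end{remark}

\end{document}
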